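# A SHORT PROOF OF THE BESSEL LIMIT FOR NONINTERSECTING BROWNIAN EXCURSIONS

Claude

*Autonomous unpublished manuscript*

Tracy and Widom expressed the laws of the extreme paths of $n$ nonintersecting Brownian excursions as Fredholm determinants, and proved that the lowest path tends to the Bessel process with parameter $1/2$. We give short proofs of both results. The kernel is read off from a single bordered determinant. Its limit in trace norm follows from Mehler's formula and the continuity theorem for Laplace transforms, with no steepest descent and no asymptotics of orthogonal polynomials. We also derive by hand the Painlevé V equation for the one-time distributions.

## 1. Introduction.

Brownian motion absorbed at the origin has transition density

$$P(x,y,t)=\sqrt{\frac{2}{\pi t}}\,e^{-(x^2+y^2)/(2t)}\sinh\frac{xy}{t}=\frac2\pi\int_0^\infty e^{-t\xi^2/2}\sin x\xi\,\sin y\xi\,d\xi. \tag{1.1}$$

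Pin $n$ independent copies at $0<a_1<\dots<a_n$ at time $0$ and at $0<b_1<\dots<b_n$ at time $1$, and condition them never to meet. Letting all end points tend to zero gives $n$ *nonintersecting Brownian excursions* $X_1(\tau)<\dots<X_n(\tau)$. This is the continuum form, due to Gillet [11], of Fisher's vicious walkers with a wall [10]. Our purpose is to give simpler proofs of the following results of Tracy and Widom [19].

Fix $0<\tau_1<\dots<\tau_m<1$. Let $p_k$ be the orthonormal Hermite polynomials for the weight $e^{-x^2}$, put $\sigma(\tau)=\sqrt{2\tau(1-\tau)}$, and set

$$h_j(\tau,x)=\frac{2^{1/4}}{\sqrt{1-\tau}}\Big(\frac{\tau}{1-\tau}\Big)^{j+1/2}e^{-x^2/(2(1-\tau))}\,p_{2j+1}\Big(\frac{x}{\sigma(\tau)}\Big). \tag{1.2}$$

The *extended excursion kernel* is the $m\times m$ matrix kernel $K=H-E$, where

$$H_{k\ell}(x,y)=\sum_{j=0}^{n-1}h_j(\tau_k,x)\,h_j(1-\tau_\ell,y),\qquad 
E_{k\ell}(x,y)=\begin{cases}P(x,y,\tau_\ell-\tau_k),&k<\ell,\\0,&k\ge\ell.\end{cases}$$

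In Section 2 we prove that, for all Borel sets $J_k\subset(0,\infty)$,

$$\mathbb P\big(X_i(\tau_k)\notin J_k\text{ for all }i,k\big)=\det(I-K\chi_J),\qquad \chi_J=\operatorname{diag}(\chi_{J_k}). \tag{1.3}$$

The choices $J_k=(0,x_k)$ and $J_k=(x_k,\infty)$ give the joint distribution functions of the lowest and highest paths. Determinants are defined by their Fredholm series.

Section 3, which is not needed for the limit theorem, treats $m=1$. Let $F(s)$ be either $\mathbb P(X_1(\tau)\ge\sigma(\tau)\sqrt s)$ or $\mathbb P(X_n(\tau)\le\sigma(\tau)\sqrt s)$. Then $r=-sF'/F$ satisfies the $\sigma$ form of Painlevé V,

$$s^2(r'')^2=4(r')^2(sr'-r)+(sr'-r)^2-(4n+1)(sr'-r)r'+\tfrac14(r')^2. \tag{1.4}$$

(For the highest path, [19] writes the equation in terms of $-r$.) For the lowest path we have, as $s\to0$,

$$r(s)=r_0s^{3/2}+O(s^{5/2}),\qquad r_0=\frac{4n(2n+1)}{3\sqrt\pi\,4^n}\binom{2n}{n}. \tag{1.5}$$

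Section 4 contains the main result. The *Bessel process* $\mathcal B_{1/2}$ of [18] is specified, for $t_1<\dots<t_m$ and $J_k=(0,x_k)$, by

$$\mathbb P\big(\mathcal B_{1/2}(t_k)\ge x_k\text{ for all }k\big)=\det(I-K^{\rm Bes}\chi_J),$$

$$K^{\rm Bes}_{k\ell}(x,y)=\begin{cases}\dfrac2\pi\displaystyle\int_0^1e^{(t_k-t_\ell)\xi^2/2}\sin x\xi\,\sin y\xi\,d\xi,&k\ge\ell,\\[3mm]-\dfrac2\pi\displaystyle\int_1^\infty e^{(t_k-t_\ell)\xi^2/2}\sin x\xi\,\sin y\xi\,d\xi,&k<\ell.\end{cases}$$

The limit theorem is as follows. *Fix $\tau\in(0,1)$, and put*

$$c=\sqrt{\frac{\tau(1-\tau)}{2n}},\qquad \tau_k=\tau+c^2t_k. \tag{1.6}$$

*As $n\to\infty$, the kernel $cK(cx,cy)$ tends to $K^{\rm Bes}(x,y)$ in trace norm on every bounded set, and*

$$\mathbb P\big(X_1(\tau_k)\ge cx_k\text{ for all }k\big)\longrightarrow\det(I-K^{\rm Bes}\chi_J). \tag{1.7}$$

We do not revisit the application to expected areas made in [19].

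Formula (1.3) is an instance of the Eynard–Mehta theorem [8]. The proof in [19] uses repeated determinantal integration, a resolvent expansion and identities for operator determinants. Linear-algebraic proofs of the general theorem appear in [3, 4]. We instead give the Karlin–McGregor matrix an extra row and column for each marked point, and recognize its determinant, term by term, as the correlation function. This is close in spirit to Kenyon's formula for dimers [15] and to the block matrices of Borodin and Rains [4]. We know no reference for the argument in this form.

For the limit theorem, [19] derives a double contour integral and applies steepest descent, with a residue from crossing contours and estimates at four singular points. The other standard route inserts large-degree asymptotics of Hermite or Laguerre polynomials into the sum defining the kernel; see [14] and, for the hard edge, [20], Appendix C. Bornemann [2] avoids such asymptotics at a single time. His method gives strong operator convergence, but, as he points out, it does not give the convergence of traces needed for determinants.

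Our proof needs neither contours nor the behavior of any individual polynomial. The sum defining $H$ is an initial segment of Mehler's series, and the complete series has the right limit because $\varepsilon^{-1}\sinh\varepsilon u\to u$. Positivity transfers this limit to the initial segment. Passing from heat kernels to spectral sums in this way is the classical Tauberian method for Weyl's law; see Kac [12]. Dean, Le Doussal, Majumdar and Schehr [5] obtained bulk and soft-edge kernels from Mehler's formula by a formal Laplace inversion, and Deleporte and Lambert [6] proved such limits by semiclassical analysis. The point here is that positivity survives at *complex* arguments, so that one use of the continuity theorem gives every entry of the extended kernel, in trace norm.

## 2. Extended kernels.

Regard the positions of the paths as $nm$ random points in $\Omega=\{\tau_1,\dots,\tau_m\}\times[0,\infty)$. Their correlation functions $\rho_d$ are defined by

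$$\mathbb E\sum\phi(\zeta_1,\dots,\zeta_d)=\int_{\Omega^d}\phi\,\rho_d, \tag{2.1}$$

where $\phi$ is bounded and the sum runs over ordered $d$-tuples of distinct random points. By inclusion–exclusion, the probability that no point lies in $J=\bigcup_k\{\tau_k\}\times J_k$ is the finite sum

$$\sum_{d\ge0}\frac{(-1)^d}{d!}\int_{J^d}\rho_d. \tag{2.2}$$

So (1.3) will follow from $\rho_d=\det(K(z_p,z_q))_{p,q=1}^d$, where $K$ is viewed as a function on $\Omega^2$.

### 2.1. *Distinct end points.*

For any space-time points $z=(\tau,x)$ and $z'=(\tau',y)$, let $E(z,z')$ be $P(x,y,\tau'-\tau)$ if $\tau<\tau'$, and zero otherwise. We identify $a_i$ with $(0,a_i)$ and $b_j$ with $(1,b_j)$. By the Karlin–McGregor theorem [13] and the Markov property, the ordered positions $\zeta^k_1,\dots,\zeta^k_n$ at the times $\tau_k$ have joint density

$$\frac1Z\prod_{k=0}^m\det\big(E(\zeta^k_i,\zeta^{k+1}_j)\big)_{i,j=1}^n,\qquad Z=\det\big(E(a_i,b_j)\big)_{i,j=1}^n>0, \tag{2.3}$$

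where $\zeta^0_i=a_i$ and $\zeta^{m+1}_j=b_j$. We claim that

$$\rho_d(z_1,\dots,z_d)=\frac{(-1)^d}{Z}\det\begin{pmatrix}E(a_i,b_j)&E(a_i,z_q)\\E(z_p,b_j)&E(z_p,z_q)\end{pmatrix}, \tag{2.4}$$

a determinant of order $n+d$.

Let $\Phi$ be the sum in (2.1). Both $\Phi$ and (2.3) are symmetric in the $n$ variables belonging to each time, so we may integrate over unordered positions and divide by $(n!)^m$. Expand the first $m$ determinants in turn. After the variables are relabeled, the $(n!)^m$ terms contribute equally. Hence

$$Z\,\mathbb E\Phi=\sum_{\pi\in S_n}\operatorname{sgn}\pi\int\Phi\,\prod_{i=1}^nE(a_i,\zeta_i^1)E(\zeta^1_i,\zeta^2_i)\cdots E(\zeta^m_i,b_{\pi(i)})\,d\zeta.$$

Each term of $\Phi$ marks $d$ of the variables as $z_1,\dots,z_d$. Integrating out the others by the semigroup property gives

$$Z\rho_d=\sum\operatorname{sgn}\pi\prod_{i=1}^nE(a_i,z)E(z,z')\cdots E(z'',b_{\pi(i)}). \tag{2.5}$$

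Here the sum is over $\pi$ and over all ways of distributing $z_1,\dots,z_d$ among $n$ chains $a_i\to z\to\dots\to z''\to b_{\pi(i)}$ along which time strictly increases. A chain with no marked point contributes $E(a_i,b_{\pi(i)})$.

Now expand the determinant in (2.4) over permutations of $n+d$ symbols. Since $E$ vanishes unless time increases, a contributing permutation has no cycle made up of $z$'s alone. It is therefore exactly a system of chains as in (2.5). Deleting the $z$'s from its cycles, one at a time, leaves $\pi$ and changes the sign $d$ times. This proves (2.4).

### 2.2. *End points at the origin.*

Take the odd part of the generating function

$$\sum_{k\ge0}p_k(X)\frac{t^k}{\sqrt{k!}}=\pi^{-1/4}e^{\sqrt2\,tX-t^2/2}$$

with $X=x/\sigma(\tau)$ and $t=b\sqrt{\tau/(1-\tau)}$. Write $z=(\tau,x)$, $z^*=(1-\tau,x)$ and $\kappa_j=(2/\pi)^{1/4}/\sqrt{(2j+1)!}$. We obtain the first of the expansions

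$$\begin{aligned}e^{b^2/2}E(z,b)&=\sum_{j\ge0}\kappa_jb^{2j+1}h_j(z),\\
e^{a^2/2}E(a,z)&=\sum_{j\ge0}\kappa_ja^{2j+1}h_j(z^*),\\
e^{(a^2+b^2)/2}E(a,b)&=\sum_{j\ge0}\kappa_j^2(ab)^{2j+1}.\end{aligned} \tag{2.6}$$

The second follows by time reversal, and the third is the series for $\sqrt{2/\pi}\sinh ab$.

Invertible operations among the first $n$ rows, or among the first $n$ columns, leave the ratio (2.4) unchanged when they are also applied to $Z$. Multiply row $i$ by $e^{a_i^2/2}/a_i$, which makes it an entire function of $a_i^2$. Then replace row $i$ by $\kappa_{i-1}^{-1}$ times the divided difference of the first $i$ rows at the nodes $a_1^2,\dots,a_i^2$. Treat the columns in the same way.

As the nodes tend to zero, divided differences tend to Taylor coefficients, locally uniformly in the other variables. By (2.6), the denominator now tends to $1$, and

$$\rho_d\longrightarrow(-1)^d\det\begin{pmatrix}\delta_{ij}&h_{i-1}(z_q^*)\\h_{j-1}(z_p)&E(z_p,z_q)\end{pmatrix}=\det\big(H(z_p,z_q)-E(z_p,z_q)\big),$$

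uniformly on bounded sets. The equality comes from clearing the lower left block by row operations.

In particular the joint density, which is a restriction of $\rho_{nm}$, converges. No mass escapes to infinity, since orthonormality gives $\int_0^\infty H_{kk}(x,x)\,dx=n$. The limiting law therefore exists and its correlation functions are $\det(K(z_p,z_q))$. Applying (2.2) to it proves (1.3).

## 3. The lowest and highest paths at a single time.

When $m=1$ we have $\rho_n=\det(h_{j-1}(\tau,x_i))\det(h_{j-1}(1-\tau,x_i))$. Also, $p_{2j+1}(X)/X$ is a polynomial of degree $j$ in $X^2$. In the variables $y_i=x_i^2/\sigma(\tau)^2$ it follows that

$$F(s)=\text{const}\int_{\Lambda^n}\prod_{i<j}(y_i-y_j)^2\prod_iw(y_i)\,dy_i,\qquad w(y)=y^{1/2}e^{-y}, \tag{3.1}$$

where $\Lambda=(s,\infty)$ for the lowest path and $\Lambda=(0,s)$ for the highest. This is a Laguerre ensemble, for which Painlevé V was first found in [17].

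The auxiliary quantities and the final elimination below are those of Basor and Chen [1]. Their ladder operators and compatibility conditions are replaced here by direct appeals to orthogonality.

### 3.1. *The differential equation.*

Put $\langle\phi\rangle=\int_\Lambda\phi w\,dy$ and $[\phi]=\pm\phi(s)w(s)$, with the plus sign when $\Lambda=(s,\infty)$. Primes denote $d/ds$. If $\phi$ is a polynomial in $y$ whose coefficients depend smoothly on $s$, then

$$\langle\phi\rangle'=\langle\partial_s\phi\rangle-[\phi],\qquad[\phi]=\Big\langle\phi-\partial_y\phi-\frac{\phi}{2y}\Big\rangle. \tag{3.2}$$

The second rule is integration by parts. Let $f=y^n-\eta y^{n-1}+\cdots$ and $g=y^{n-1}+\cdots$ be the monic orthogonal polynomials for $w$ on $\Lambda$, and set

$$\beta=\frac{\langle f^2\rangle}{\langle g^2\rangle},\qquad A=\frac{[f^2]}{\langle f^2\rangle},\qquad B=\frac{[g^2]}{\langle g^2\rangle},\qquad C=\frac{[fg]}{\langle g^2\rangle}.$$

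Clearly $\beta AB=C^2$.

Heine's formula ([16], Section 2.2) says that $f(y)$ is the mean of $\prod(y-y_i)$ under the normalized integrand of (3.1). So $\eta$ is the mean of $\sum y_i$. Substituting $y_i\to sy_i$ in (3.1) and differentiating gives $sF'/F=N-\eta$, where $N=n^2+n/2$. Thus $\eta=N+r$.

The first rule in (3.2), applied to $fg$, $f^2$ and $g^2$, gives $C=-\eta'$ and $\beta'=\beta(B-A)$. The second rule, applied to $yfg$, gives $sC=\beta-\eta$, because $y\,\partial_yf=nf+\eta y^{n-1}+\cdots$. Therefore

$$C=-r',\qquad\beta=N+r-sr',\qquad\beta(A-B)=sr''. \tag{3.3}$$

The second rule, applied to $f^2$, $g^2$ and $fg$, gives

$$\langle f^2/y\rangle=2(1-A)\langle f^2\rangle,\quad\langle g^2/y\rangle=2(1-B)\langle g^2\rangle,\quad\langle fg/y\rangle=-2(n+C)\langle g^2\rangle.$$

On the other hand, $(f-f(0))/y$ and $(g-g(0))/y$ are polynomials, so orthogonality gives

$$\langle f^2/y\rangle=f(0)\langle f/y\rangle,\qquad\langle g^2/y\rangle=g(0)\langle g/y\rangle,$$
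$$\langle fg/y\rangle=g(0)\langle f/y\rangle=f(0)\langle g/y\rangle+\langle g^2\rangle.$$

Hence $\langle f^2/y\rangle\langle g^2/y\rangle=\langle fg/y\rangle(\langle fg/y\rangle-\langle g^2\rangle)$, that is,

$$\beta(1-A)(1-B)=(n+C)(n+C+\tfrac12).$$

By $\beta AB=C^2$ and (3.3), this says $\beta(A+B)=r-sr'+(2n+\frac12)r'$. The identity $(A-B)^2=(A+B)^2-4AB$ now reads

$$(sr'')^2=\big(r-sr'+(2n+\tfrac12)r'\big)^2-4(r')^2(N+r-sr').$$

This is (1.4), since $(2n+\frac12)^2-4N=\frac14$.

### 3.2. *Behavior at the origin.*

For $m=1$, the function $\rho_d$ is entire, is even in each variable, and vanishes when any variable does. For the lowest path, the $d$th term of (2.2) is thus $s^{3d/2}$ times an entire function of $s$. The term $d=1$ is

$$-2\int_0^{\sqrt s}e^{-x^2}\sum_{j<n}p_{2j+1}(x)^2\,dx.$$

It follows that $r=r_0s^{3/2}+O(s^{5/2})$ with

$$r_0=\sum_{j<n}\big(\partial_xp_{2j+1}(0)\big)^2=\sum_{j<n}\frac{2(2j+1)}{\sqrt\pi\,4^j}\binom{2j}{j}.$$

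Induction on $n$ gives the value in (1.5).

## 4. Limit theorem as $n\to\infty$.

We use two classical facts. The first is Mehler's formula ([7], Section 10.13): for $|q|<1$ and $x,y\in\mathbb C$,

$$\sum_{k\ge0}q^kp_k(x)p_k(y)=\frac1{\sqrt{\pi(1-q^2)}}\exp\frac{2qxy-q^2(x^2+y^2)}{1-q^2}.$$

The second is the continuity theorem for Laplace transforms ([9], Section XIII.1). Suppose that $\mu_n$ and $\mu$ are positive measures on $[0,\infty)$ whose Laplace transforms are finite for $u>0$, and that $\int e^{-u\lambda}d\mu_n\to\int e^{-u\lambda}d\mu$ for every $u>0$. Then $\mu_n[0,\lambda]\to\mu[0,\lambda]$ whenever $\lambda$ is not an atom of $\mu$.

### 4.1. *Partial sums of Mehler's series.*

Set

$$\varepsilon=\frac1{4n},\qquad\lambda_j=\varepsilon\big(2j+\tfrac32\big),\qquad\psi_j(x)=\sqrt2\,\varepsilon^{1/4}e^{-\varepsilon x^2/2}p_{2j+1}(\sqrt\varepsilon\,x).$$

For $u>0$, the odd part of Mehler's formula with $q=e^{-\varepsilon u}$ is

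$$\sum_{j\ge0}e^{-u\lambda_j}\psi_j(x)\psi_j(y)=e^{-\frac\varepsilon2(x^2+y^2)\tanh(\varepsilon u/2)}\,P\Big(x,y,\frac{\sinh\varepsilon u}{\varepsilon}\Big). \tag{4.1}$$

The right side tends to $P(x,y,u)$, uniformly for bounded complex $x,y$.

Note that $j<n$ exactly when $\lambda_j\le\frac12$. We truncate the series (4.1) there, and the integral (1.1) at $\xi^2/2=\frac12$:

$$S_n(x,y,u)=\sum_{j<n}e^{-u\lambda_j}\psi_j(x)\psi_j(y),\qquad S(x,y,u)=\frac2\pi\int_0^1e^{-u\xi^2/2}\sin x\xi\,\sin y\xi\,d\xi.$$

These make sense for $u$ of either sign. We claim that

$$S_n\to S\quad\text{uniformly on bounded subsets of }\mathbb C^2\times\mathbb R. \tag{4.2}$$

Since $S$ is continuous, it is enough to show that $S_n(x_n,y_n,v_n)\to S(x,y,v)$ whenever $(x_n,y_n,v_n)\to(x,y,v)$. For $\omega\in\{\pm1,\pm i\}$ consider the positive measures

$$\mu_n=\sum_{j\ge0}\big|\psi_j(x_n)+\omega\psi_j(\bar y_n)\big|^2\delta_{\lambda_j},\qquad\mu=\frac2\pi\int_0^\infty\big|\sin x\xi+\omega\sin\bar y\xi\big|^2\,\delta_{\xi^2/2}\,d\xi.$$

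Expand the squares, using $\overline{\psi_j(x)}=\psi_j(\bar x)$. The Laplace transform of $\mu_n$ becomes a combination of four series (4.1), and that of $\mu$ becomes the same combination of four integrals (1.1). So the transforms converge.

As $\mu$ has no atoms, the continuity theorem shows that the restrictions of $\mu_n$ to $[0,\frac12]$ converge weakly to that of $\mu$. Hence

$$\int_{[0,1/2]}e^{-v_n\lambda}\,d\mu_n\longrightarrow\int_{[0,1/2]}e^{-v\lambda}\,d\mu.$$

Multiply by $\omega/4$ and sum over $\omega$. Because $\frac14\sum_\omega\omega|U+\omega V|^2=U\bar V$, the left side becomes $S_n(x_n,y_n,v_n)$ and the right side becomes $S(x,y,v)$. This proves (4.2).

### 4.2. *The lowest path.*

With $\theta(\tau)=\frac12\log\frac{\tau}{1-\tau}$ and $X=x/\sigma(\tau)$, definition (1.2) reads

$$h_j(\tau,x)=\sigma(\tau)^{-1/2}\,e^{(1/2-\tau)X^2}\,e^{(2j+3/2)\theta(\tau)}\,\sqrt2\,e^{-X^2/2}p_{2j+1}(X).$$

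Make the substitution (1.6), in which $c=\sqrt\varepsilon\,\sigma(\tau)$, and put $\gamma_k=\sigma(\tau)/\sigma(\tau_k)$. Since $\theta(1-\tau)=-\theta(\tau)$, we get the exact formula

$$cH_{k\ell}(cx,cy)=\sqrt{\gamma_k\gamma_\ell}\;e^{\varepsilon[(1/2-\tau_k)\gamma_k^2x^2-(1/2-\tau_\ell)\gamma_\ell^2y^2]}\,S_n\Big(\gamma_kx,\gamma_\ell y,\frac{\theta(\tau_\ell)-\theta(\tau_k)}{\varepsilon}\Big).$$

Here $\gamma_k\to1$. The last argument tends to $t_\ell-t_k$, because $\theta'=\sigma^{-2}$ and $\tau_k-\tau=\varepsilon\sigma(\tau)^2t_k$. By Brownian scaling, $cE_{k\ell}(cx,cy)=P(x,y,t_\ell-t_k)$ for $k<\ell$. Thus (4.2) and (1.1) give

$$cK_{k\ell}(cx,cy)\longrightarrow S(x,y,t_\ell-t_k)-\mathbf 1_{k<\ell}\,P(x,y,t_\ell-t_k)=K^{\rm Bes}_{k\ell}(x,y), \tag{4.3}$$

uniformly on bounded subsets of $\mathbb C^2$.

This implies convergence in trace norm on $L^2(0,R)$ for every $R$. Indeed, suppose an entire kernel is bounded by $\delta$ for $|x|,|y|\le2R$. By Cauchy's inequalities, its coefficient of $x^py^q$ is at most $\delta(2R)^{-p-q}$ in modulus. The rank one kernel $x^py^q$ has trace norm at most $R^{p+q+1}$. The given kernel therefore has trace norm at most $4R\delta$. We apply this to the difference of the two sides of (4.3).

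Finally, let $J_k=(0,x_k)$ with all $x_k\le R$. By (1.3), the probability in (1.7) is the Fredholm series of $cK(cx,cy)$ on $J$. This series converges term by term, by (4.3). If $M$ bounds all the scaled kernels on $J$, Hadamard's inequality bounds the $d$th term by $d^{d/2}(mRM)^d/d!$, which is summable. Dominated convergence gives (1.7) and completes the proof.
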